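\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\definition}{\medskip\noindent\textbf{Definition.} }
\newcommand{\remark}{\medskip\noindent\textbf{Remark.} }
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Commutation relations with a function of the number operator\\
on symmetric Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gu\c t\u a and Maassen proposed realizations of the relation
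$a_ia_j^*-a_j^*a_i=f(N)\delta_{ij}$ on symmetric Hilbert spaces for functions
$f$ with positive Taylor coefficients. We give a necessary and sufficient
condition on $f$, in terms of a sequence of Gram matrices. It holds whenever
all finite differences of $f$ are nonnegative, and these functions form the
largest convex cone of realizable functions that contains the constants.
Our main result is that for a polynomial only finitely many Gram matrices have
to be tested, their number being bounded in terms of the degree and the size of
the coefficients. As a consequence, nonnegativity of the differences is
necessary for polynomials of degree at most two, and in no higher degree.
\end{abstract}

\section{Introduction}

Let $N$ be the number operator, and consider the commutation relation
\begin{equation}\label{rel}
a_ia_j^*-a_j^*a_i=f(N)\,\delta_{ij}.
\end{equation}
For a single mode, any positive $f$ can be obtained from a weighted shift.
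For several modes, the relation prescribes the inner products of the $n!$
vectors made by applying $n$ different creation operators to a vacuum. The
problem is to decide whether vectors with these inner products exist.

For $f=1$ they do, in the bosonic Fock space. The exponentials $f(N)=t^N$,
$t\ge1$, are rescalings of the $q$-commutation relations \cite{BS,Zag}, and
were studied by Bo\.zejko \cite{Boz} and Blitvi\'c \cite{Bli}. The formulation
of the problem for general multimode algebras as the positivity of Gram matrices
is standard; see \cite{MM}.

The widest class of functions that we know from the literature is that of
Gu\c t\u a and Maassen \cite{GM1}, who attach a symmetric Hilbert space to each
of Joyal's species of structures \cite{Joy}. Their Theorem 5.1 states that
(\ref{rel}) is realizable on such a space when $f$ is a polynomial with positive
coefficients, and a remark extends this to entire power series. The proof
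writes the polynomial as a product of factors $x+c$ and $x^2+c$, which is not
possible for $1+x+x^2$. Our arguments do not use this factorization, and they
establish the statement in full.

We first observe that species impose no restriction of their own: $f$ is
realizable exactly when all its Gram matrices are positive semidefinite. Then we
expand $f$ in binomial coefficients rather than in powers,
\[
f(n)=\sum_k c_k\binom nk .
\]
If all $c_k\ge0$, the relation holds on the species of acyclic digraphs, where a
new vertex chooses a set of $k$ parents with weight $\sqrt{c_k}$. This extends
the rooted trees and the directed graphs of \cite{GM1}. For linear $f$ it gives
an expansion of the Gram matrix in forests, which is also familiar for the
momentum kernel of scattering theory; see for example \cite{DS}. The condition
$c_k\ge0$ is necessary if $f$ is to remain realizable after adding any positive
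constant.

It is natural to expect that this condition describes the realizable
polynomials. It does so in degrees one and two only. Our main result,
Theorem \ref{th.main}, gives the answer in every degree: a polynomial is
realizable if and only if its first $n_0$ Gram matrices are positive
semidefinite, where $n_0$ depends only on the degree and on the size of the
coefficients relative to the leading one. We deduce that the first $d$ values of
a realizable polynomial of degree $d$ are as free as those of an arbitrary
realizable function. For instance,
\[
1+N-\frac12\binom N2+M\binom N3
\]
is realizable for all large $M$.

Section \ref{sec.fock} recalls the framework. Section \ref{sec.gram} contains the
general criterion, and Section \ref{sec.dag} the construction with digraphs.
Polynomials are the subject of Section \ref{sec.poly}.

\section{Combinatorial Fock Spaces}\label{sec.fock}

We follow \cite{GM1}, and identify $n\in\N$ with $\{0,\dots,n-1\}$. A species $F$
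assigns to each finite set $U$ a finite set $F[U]$ of structures, functorially
for bijections. The species of linear orders is denoted by $L$. The symmetric
Hilbert space over a Hilbert space $\K$ is
\[
\Gamma_F(\K)=\bigoplus_{n\ge0}\frac1{n!}\,
\ell^2_{\mathrm{symm}}(F[n]\to\K^{\otimes n}),
\]
where the functions on level $n$ are equivariant under permutations and the
factor $1/n!$ scales their inner product. A \emph{weight} is a complex function
$\omega(s,t)$ of $s\in F[U]$ and $t\in F[U+\{*\}]$ which is invariant under
bijections. It defines annihilation operators
\[
(a(h)\varphi)(s)=\sum_{t\in F[n+1]}\omega(s,t)\,\mathrm{inp}_n(h,\varphi(t)),
\qquad s\in F[n],\ h\in\K,
\]
where $\mathrm{inp}_n(h,\cdot)$ pairs the last tensor factor with $h$. The
adjoint of $a(h)$ is $a^*(h)$, and $N$ equals $n$ on level $n$. All operators are
applied to vectors with finitely many nonzero levels. The pair $(F,\omega)$ is
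called a combinatorial Fock space.

\definition A function $f:\N\to\R$ with $f(0)>0$ is \emph{realizable} if there is
a combinatorial Fock space with $|F[\emptyset]|=1$ such that, for every $\K$,
\begin{equation}\label{ccr}
a(h_1)a^*(h_2)-a^*(h_2)a(h_1)=\ip{h_1}{h_2}f(N)\qquad(h_1,h_2\in\K).
\end{equation}

The condition $f(0)>0$ says that the creation operators do not kill the vacuum.
Species that start at a higher level are treated in Corollary \ref{cor.shift}.

As in \cite{GM2}, a weight is the same thing as a family of linear maps
\[
j_u:\ell^2(F[U])\to\ell^2(F[U+\{u\}]),\qquad
j_u\delta_s=\sum_t\overline{\omega(s,t)}\,\delta_t\qquad(u\notin U),
\]
commuting with transport along bijections.

\definition An \emph{$f$-system} consists of finite-dimensional Hilbert spaces
$V[U]$, with unitary transport along bijections, and maps
$j_u:V[U]\to V[U+\{u\}]$ commuting with transport, such that on $V[U]$
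\begin{equation}\label{system}
j_{u'}^*j_{u'}=f(|U|),\qquad j_u^*j_{u'}=j_{u'}j_u^*\qquad(u\in U,\ u'\notin U).
\end{equation}

\begin{lemma}\label{le.system}
If the spaces $\ell^2(F[U])$ and the maps defined by $\omega$ form an $f$-system,
then (\ref{ccr}) holds.
\end{lemma}

\proof For $s'\in F[n]$ let $s'_k$ be $s'$ with the point $k$ renamed $n$. Let
$O_k$ apply $|h_2\rangle\langle h_1|$ to the $k$-th tensor factor. In this
notation, Lemmas 4.4 and 4.5 of \cite{GM1} state that, for $s\in F[n]$,
\begin{align*}
(a^*(h_2)a(h_1)\varphi)(s)&=\sum_{k<n}\sum_{s'}
 \ip{\delta_s}{j_kj_n^*\delta_{s'_k}}\,O_k\varphi(s'),\\
(a(h_1)a^*(h_2)\varphi)(s)&=\sum_{k<n}\sum_{s'}
 \ip{\delta_s}{j_n^*j_k\delta_{s'_k}}\,O_k\varphi(s')
 +\ip{h_1}{h_2}\sum_{s'}\ip{\delta_s}{j_n^*j_n\delta_{s'}}\,\varphi(s').
\end{align*}
Subtract, and use (\ref{system}). \qed

\section{Gram Matrices}\label{sec.gram}

We write $\sigma\in L[U]$ as a word, starting with the least point. The set of
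points preceding $u$ is $\sigma_u$, and $\sigma-u$ is the word with $u$ deleted.

\definition The \emph{Gram matrix} of $f$ on $U$ is
\[
G_f(\tau,\sigma)=\prod_{u\in U}f(|\sigma_u\cap\tau_u|),\qquad\sigma,\tau\in L[U].
\]
For $U=n$ we denote it by $G_n$. It involves only $f(0),\dots,f(n-1)$.

\medskip
Directly from the definition, for a point $u$ and a word $v$ of length $m$,
\begin{align}
G_f(\tau u,\sigma)&=f(|\sigma_u|)\,G_f(\tau,\sigma-u),\label{top}\\
G_f(v\tau,v\sigma)&=f(0)\cdots f(m-1)\,G_{f(m+\cdot)}(\tau,\sigma).\label{bottom}
\end{align}
Suppose that $f(0)>0$ and $G_1,\dots,G_n\ge0$. Taking words $\sigma,\tau$ of
length two in (\ref{bottom}), we find inductively that
\begin{equation}\label{mono}
0<f(0)\le f(1)\le\dots\le f(n-1).
\end{equation}
On $\R^{L[n+1]}$ consider the operator which moves a point to the end of the word,
\[
\Theta_n\sigma=\sum_{u:\,|\sigma_u|<n}f(|\sigma_u|)\,(\sigma-u)u,
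\]
and the block diagonal matrix $H_n(\tau u,\sigma u')=\delta_{u,u'}G_f(\tau,\sigma)$,
whose blocks are copies of $G_n$. Then (\ref{top}) says that
\begin{equation}\label{factor}
G_{n+1}=H_n\,(f(n)+\Theta_n).
\end{equation}
In particular $H_n\Theta_n$ is symmetric. Hence $\Theta_n$ preserves $\ker H_n$,
and induces a selfadjoint operator on the quotient, equipped with the inner
product $H_n$. We call its least eigenvalue $-\Phi_n$. Thus $-\Phi_n$ is a real
eigenvalue of $\Theta_n$, it depends only on $f(0),\dots,f(n-1)$, and
\begin{equation}\label{step}
G_{n+1}\ge0\iff f(n)\ge\Phi_n.
\end{equation}

\begin{theorem}\label{th.gram}
For a function $f$ with $f(0)>0$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is realizable;
\item[(b)] $G_n\ge0$ for all $n$;
\item[(c)] $f(n)\ge\Phi_n$ for $n=1,2,\dots$ successively.
\end{itemize}
\end{theorem}

\proof The equivalence of (b) and (c) is (\ref{step}).

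Assume (a). Let $\Omega$ be a unit vacuum vector and $(e_u)_{u\in U}$ an
orthonormal family. Define $\Omega_\sigma$ by $\Omega_\emptyset=\Omega$ and
$\Omega_{\sigma u}=a^*(e_u)\Omega_\sigma$. Relation (\ref{ccr}) gives
$a(e_u)\Omega_\sigma=f(|\sigma_u|)\Omega_{\sigma-u}$. By (\ref{top}) and
induction, $\ip{\Omega_\tau}{\Omega_\sigma}=G_f(\tau,\sigma)$, which proves (b).

Assume (b). Let $V[U]$ be the quotient of $\C^{L[U]}$ by the kernel of $G_f$, with
the inner product $G_f$. By (\ref{top}) the maps $\sigma\mapsto\sigma u$ and
$\sigma\mapsto f(|\sigma_u|)(\sigma-u)$ are adjoint to each other. So they pass to
the quotients, as $j_u$ and $j_u^*$, and they satisfy (\ref{system}). It remains
to enlarge this $f$-system to one whose levels are permutation representations.

By (\ref{bottom}) and (\ref{mono}), each $f(m+\cdot)$ also satisfies (b). Let
$V_m$ be the corresponding system. A finite-dimensional unitary representation
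$X$ of the symmetric group $\mathrm S(m)$ gives spaces $X[A]$ for $|A|=m$. Put
\begin{equation}\label{induced}
V^X[U]=\bigoplus_{A\subset U,\ |A|=m}X[A]\otimes V_m[U\setminus A],
\end{equation}
and let $j_u$ act on the second factor. Then $j_u^*$ vanishes on the summands with
$u\in A$, and (\ref{system}) holds on each summand. So $V^X$ is an $f$-system
which is zero below level $m$ and equals $X$ on level $m$. Choose $X_1,X_2,\dots$
successively so that level $m$ of $V\oplus V^{X_1}\oplus\dots\oplus V^{X_m}$ is a
multiple of the regular representation. The sum of all these systems has the form
$\ell^2(F[U])$, where $F[n]$ consists of finitely many copies of $L[n]$ and
$|F[\emptyset]|=1$. Lemma \ref{le.system} gives (a). \qed

\remark One can arrange that the weight is bounded, as is assumed in \cite{GM1}.
At step $m$, tensor the completed level with $\C^k$, embed the old part by means
of the constant unit vector, and take its orthogonal complement for $X_m$. The
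weights leading to level $m$ are then at most $(f(m-1)/k)^{1/2}$ in modulus.

\medskip\noindent\textbf{Examples.} We have $\Phi_1=f(0)$. If $f(1)>f(0)$, the
irreducible representations of $\mathrm S(3)$ give
\begin{equation}\label{phi2}
\Phi_2=\tfrac12\Big(f(0)+\sqrt{4f(1)^2-3f(0)^2}\Big).
\end{equation}
Since $\Theta_n$ is a combination of permutation matrices,
$\Phi_n\le f(0)+\dots+f(n-1)$. Hence a positive function is realizable if each
value is at least the sum of the earlier ones.

\section{Acyclic Digraphs}\label{sec.dag}

Let $\Delta f(n)=f(n+1)-f(n)$. The \emph{Newton coefficients} of $f$ are
$c_k=\Delta^kf(0)$, so that $f(n)=\sum_kc_k\binom nk$. The function $f$ is
\emph{absolutely monotone} if all $c_k\ge0$.

A \emph{digraph} $D$ on $U$ is a family of sets $D_u\subset U\setminus\{u\}$, the
\emph{parents} of $u$. For $x\in\R^{L[U]}$ put
\[
c(D)=\prod_uc_{|D_u|},\qquad
x(D)=\sum_{\sigma:\ D_u\subset\sigma_u\ \forall u}x_\sigma .
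\]
We have $x(D)=0$ unless $D$ is acyclic. In that case $D$ generates a partial order
$Q$, and $x(D)$ is the sum $x(Q)$ of $x_\sigma$ over the linear extensions of $Q$.

For a partial order $Q$, let $Q_u$ be the set of points strictly below $u$. We say
that $u$ \emph{covers} the maximal points of $Q_u$, and write
\[
s(u)=|Q_u|,\qquad k(u)=|\max Q_u|.
\]
An \emph{ideal} is a set which contains $Q_u$ whenever it contains $u$. The digraph
$D$ generates $Q$ precisely when $\max Q_u\subset D_u\subset Q_u$ for all $u$. We
therefore define
\begin{equation}\label{w}
w_f(Q,u)=\sum_{\max Q_u\subset S\subset Q_u}c_{|S|}
=\Delta^{k(u)}f\big(s(u)-k(u)\big),\qquad W_f(Q)=\prod_uw_f(Q,u).
\end{equation}
Expanding each factor of $G_f$ as $\sum_{S\subset\sigma_u\cap\tau_u}c_{|S|}$, we
obtain for any $f$
\begin{equation}\label{expansion}
\ip x{G_fx}=\sum_Dc(D)\,x(D)^2=\sum_QW_f(Q)\,x(Q)^2 .
\end{equation}
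If $f$ is absolutely monotone and $c_0,c_1>0$, the terms in which $Q$ is a linear
order show that $G_f$ is positive definite.

\begin{theorem}\label{th.cone}
If $f$ is absolutely monotone, then (\ref{ccr}) holds on the species of acyclic
digraphs, with a nonnegative weight. Conversely, if $f(0)>0$ and $f+t$ is
realizable for all $t\ge0$, then $f$ is absolutely monotone.
\end{theorem}

\proof Let $j_u\delta_D$ be the sum, over $S\subset U$, of $\sqrt{c_{|S|}}$ times
the digraph obtained by adding $u$ with parent set $S$. Then
$j_u^*j_u=\sum_Sc_{|S|}=f(|U|)$. The adjoint $j_u^*$ kills a digraph in which $u$
is a parent. Otherwise it deletes $u$ and multiplies by $\sqrt{c_{|D_u|}}$. In
$j_u^*j_{u'}\delta_D$ only the parent sets of $u'$ that avoid $u$ survive, so
$j_u^*j_{u'}=j_{u'}j_u^*$. Now apply Lemma \ref{le.system}.

For the converse let $k\ge1$ and $U=\{u_0,\dots,u_k\}$. Let $x$ be the vector of
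coefficients of the commutator $[\cdots[[u_0,u_1],u_2],\dots,u_k]$ in noncommuting
letters. Substituting $1$ for any letter kills the commutator, so $x(D)=0$ if $D$
has an isolated vertex. By (\ref{expansion}), as $t\to\infty$,
\[
\ip x{G_{f+t}x}=t^kc_k\sum_u\Big(\sum_{\sigma\text{ ending in }u}x_\sigma\Big)^2
+O(t^{k-1}).
\]
Exactly one word of the commutator ends in $u_0$, so the sum over $u$ is positive.
Theorem \ref{th.gram} now gives $c_k\ge0$. \qed

\remark Powers of $n$ have nonnegative Newton coefficients, since
$n^l=\sum_kk!\,S(l,k)\binom nk$ with Stirling numbers $S(l,k)$. So the theorem
covers all the power series of \cite{GM1}. It also covers $1+\binom n2$ and $n!$,
which are not of that form because their values at $0$ and $1$ agree. By the
converse, no larger convex cone of realizable functions contains the positive
constants.

\medskip
The rooted trees of \cite{GM1} start at level one. If the lowest level is left
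free, the answer for polynomials is very simple.

\begin{corollary}\label{cor.shift}
A real polynomial $f$ satisfies (\ref{ccr}) on some combinatorial Fock space with
nonzero creation operators if and only if its leading coefficient is positive.
\end{corollary}

\proof If the leading coefficient is positive, then for large $m$ the function
$f(m+\cdot)$ is absolutely monotone and $f(m)>0$. Use (\ref{induced}), with $X$ the
regular representation and $V_m$ the system of acyclic digraphs for $f(m+\cdot)$.
Conversely, take $\K$ infinite-dimensional, and let $m$ be the lowest level on
which some $a^*(h)$ is nonzero. All $a(h)$ vanish on that level, so $f(m)>0$ and a
unit vector of level $m$ is a vacuum for $f(m+\cdot)$. As in Theorem
\ref{th.gram}, the Gram matrices of $f(m+\cdot)$ are positive semidefinite. By
(\ref{mono}), $f(n)>0$ for all $n\ge m$. \qed

\section{Polynomials}\label{sec.poly}

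We return to a vacuum at level zero. By (\ref{mono}), a realizable polynomial has
a positive leading coefficient.

\begin{theorem}\label{th.main}
For all $d\ge1$ and $b>0$ there is a number $n_0=n_0(d,b)$ with the following
property. Let $f(n)=\sum_{k\le d}c_k\binom nk$, where $c_0>0$, $c_d>0$ and
$|c_k|\le b\,c_d$ for $k<d$. Then $f$ is realizable if and only if
$G_1,\dots,G_{n_0}\ge0$.
\end{theorem}

If $d\le2$ we can take $n_0=2$. Indeed $G_2\ge0$ means $c_1\ge0$, and then $f$ is
absolutely monotone. From now until the end of the proof we assume $d\ge3$.

In view of (\ref{step}), it is enough to show that $f(n)+\Theta_n$ has no
eigenvalue in $(-\infty,0]$ for large $n$. The negative terms in (\ref{expansion})
come from points with small $s(u)$. We shall modify the weights of these points in
a way that preserves the right factor in (\ref{factor}). To control the
modification we first prove, uniformly in the vector $x$, that there are few such
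points.

Below, $C$ denotes constants that may change from line to line. They depend on
$d$, $b$ and the auxiliary parameters $b',m,\gamma,\varepsilon,h,\lambda$, but never
on $U$, $x$, $n$ or the particular polynomial. The terms $o(1)$ tend to zero as
$K\to\infty$, with the same uniformity.

\subsection{Random Partial Orders}

In this subsection $g$ is a polynomial of degree $d$ whose $d+1$ Newton
coefficients lie in an interval $[1,b']$, and $c(D)$ is formed with these
coefficients. Fix a nonzero $x\in\R^{L[U]}$. We choose a digraph $D$ at random
with probability
\[
c(D)\,x(D)^2\big/\ip x{G_gx},
\]
and let $Q$ be the order it generates. Note that $k(u)\le|D_u|\le d$.

A \emph{forest} is a partial order $T$ in which each $T_u$ is a chain. Its minimal
points are its \emph{roots}. By (\ref{w}), in a forest
\begin{equation}\label{forestweights}
1\le w_g(T,u)\le C\,(s(u)+1)^{d-1},\qquad
w_g(T,u)\ge\binom{s(u)-1}{d-1}\quad\text{if }s(u)\ge1.
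\end{equation}
Sums over $T$ will always run over forests.

\begin{lemma}\label{le.forest}
For all $z\in\R^{L[K]}$,
\[
\sum_Tz(T)^2\le K^{-(d-1-o(1))K}\sum_TW_g(T)\,z(T)^2 .
\]
\end{lemma}

\proof Let $G_{[c]}$ be the Gram matrix of $n\mapsto n+c$, where $c>0$. By
(\ref{expansion}), $\ip z{G_{[c]}z}=\sum_Tc^{\,r(T)}z(T)^2$, where $r(T)$ is the
number of roots. We claim that on at most $K$ points
\begin{equation}\label{roots}
G_{[c]}\le2^Ke^{ec}\,G_{[1]}.
\end{equation}
Let $T$ have root set $A$, with $|A|=r$. For a forest $T'$ on $A$, let $T*T'$ be
the forest generated by $T$ and $T'$. There are $(r+1)^{r-1}\le e^rr!$ forests on
$A$, and every linear order on $A$ extends exactly $r!$ of them. Hence
\[
z(T)=\frac1{r!}\sum_{T'}z(T*T'),\qquad z(T)^2\le\frac{e^r}{r!}\sum_{T'}z(T*T')^2 .
\]
The pair $(T,T')$ is determined by $T*T'$ and $A$. As $(ec)^r/r!\le e^{ec}$,
summation over $T$ gives (\ref{roots}).

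Now put $\ell=\lceil K/\log K\rceil$. For a word $v$ of $\ell$ distinct points,
define $z_v$ by $(z_v)_\rho=z_{v\rho}$. Split $z$ into at most $K^\ell$ pieces,
according to the first $\ell$ letters. The Cauchy--Schwarz inequality,
(\ref{bottom}) and (\ref{roots}) give
\[
\sum_Tz(T)^2=\ip z{G_{[1]}z}\le K^\ell\,\ell!\sum_v\ip{z_v}{G_{[\ell+1]}z_v}
\le C^K\sum_v\sum_Tz_v(T)^2 .
\]
Here $z_v(T)=z(v\oplus T)$, where $v\oplus T$ is the forest obtained by placing
$T$ above the chain $v$. These forests are distinct, and by (\ref{forestweights})
\[
W_g(v\oplus T)\ge\binom{\ell-1}{d-1}^{K-\ell}=K^{(d-1-o(1))K}.
\]
The lemma follows. \qed

Let $\mu_K$ be the expected number of ideals of $Q$ which are forests with $K$
points.

\begin{lemma}\label{le.transfer}
Let $\mathcal S$ be a class of partial orders on $K$ points, closed under
isomorphism. Suppose that
$\sum_{R\in\mathcal S}W_g(R)z(R)^2\le\theta\sum_Tz(T)^2$ for all $z\in\R^{L[K]}$.
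Then the probability that $Q$ has an ideal in $\mathcal S$ is at most
$\theta\,K^{-(d-1-o(1))K}\mu_K$.
\end{lemma}

\proof A set $A$ is an ideal exactly when $D_u\subset A$ for all $u\in A$. Fix $A$
with $|A|=K$, and fix $D_u$ for $u\notin A$. For $\rho\in L[A]$, let $z_\rho$ be the
sum of $x_\sigma$ over those $\sigma$ which restrict to $\rho$ and satisfy
$D_u\subset\sigma_u$ for all $u\notin A$. If $D$ makes $A$ an ideal with order $R$,
then $x(D)=z(R)$. Apply the hypothesis and Lemma \ref{le.forest} to $z$, multiply
by the nonnegative weight of the sets $(D_u)_{u\notin A}$, and sum over these sets
and over $A$. This gives the stated bound for the expected number of ideals in
$\mathcal S$. \qed

\begin{lemma}\label{le.mu}
For $0<\gamma<1$ and $K\ge1$ we have $\mu_K\le CK^{\gamma K}$.
\end{lemma}

\proof The number $\beta=\max_{K\ge1}\mu_KK^{-\gamma K}$ is finite because $U$ is
finite. Let $\varphi_h$ count the points $u$ for which $Q_u$ is a chain with fewer
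than $h$ points. These points form an ideal, which contains every forest ideal
with $h$ points. Thus $\mu_h\le\E\binom{\varphi_h}h$.

If $\varphi_h\ge K$, then $Q$ has a forest ideal with $K$ points in which all
$s(u)<h$. By (\ref{forestweights}), Lemma \ref{le.transfer} applies to these
forests with $\theta=(Ch^{d-1})^K$. For $K\ge h^{1+\gamma}/e$ we obtain, uniformly
in $h$,
\[
\Prob(\varphi_h\ge K)\le\beta\,K^{-(\delta-o(1))K},\qquad
\delta=\frac{(d-1)\gamma}{1+\gamma}-\gamma .
\]
Since $d\ge3$, we have $\delta>0$. Choose $K_0=K_0(d,b',\gamma)$ so that these
bounds, multiplied by $2^K$ and summed over $K>K_0$, give at most $\beta/2$. If
$\varphi_h\le h^{1+\gamma}/e$, then
$\binom{\varphi_h}h\le(e\varphi_h/h)^h\le h^{\gamma h}$. In the other cases we use
$\binom{\varphi_h}h\le2^{\varphi_h}$. The result is
\[
\mu_h\le h^{\gamma h}+2^{K_0}+\beta/2\qquad(h\ge1).
\]
Hence $\beta\le1+2^{K_0}+\beta/2$, which bounds $\beta$. \qed

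Let $\nu_h$ be the number of points with $s(u)<h$.

\begin{lemma}\label{le.low}
For $h\ge0$ and $0<\varepsilon<1$ we have
$\Prob(\nu_h\ge K)\le C\exp(-K^{1-\varepsilon})$. In particular,
$\E\binom{\nu_h}j\le C^jj^{j/2}$ for $j\ge1$.
\end{lemma}

\proof We use induction on $h$, starting from $\nu_0=0$. Put
$r=K^{1-\varepsilon/2}$. The induction hypothesis, with $\varepsilon/2$, gives
$\Prob(\nu_h>r)\le C\exp(-K^{1-\varepsilon})$. Let $\mathcal S$ be the class of
orders $R$ on $K$ points in which all $k(u)\le d$, all $s(u)\le h$, and the set
$A=\{u:s(u)<h\}$ has at most $r$ points. If $\nu_{h+1}\ge K$ and $\nu_h\le r$, then
$Q$ has an ideal in $\mathcal S$.

Let $R\in\mathcal S$, so that $W_g(R)\le C^K$. Every $R_u$ lies in $A$. Adding to
$R$ a linear extension $\rho$ of its restriction to $A$ therefore gives a forest
$R^\rho$, and
\[
z(R)=\sum_\rho z(R^\rho),\qquad z(R)^2\le K^r\sum_\rho z(R^\rho)^2 .
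\]
A given forest comes from at most $2^K(K+1)^{dr}(r+1)^{(d-1)K}$ pairs $(R,\rho)$.
To see this, choose $A$, which determines $\rho$, and then the points covered in
$R$ by each point of $A$. A point outside $A$ covers in $R$ the point it covers in
the forest, if there is one, and at most $d-1$ further points of $A$.

So Lemma \ref{le.transfer} applies with
$\theta=K^{((d-1)(1-\varepsilon/2)+o(1))K}$. By Lemma \ref{le.mu} with
$\gamma=\varepsilon/2$, the probability of an ideal in $\mathcal S$ is at most
$K^{-(\varepsilon/2-o(1))K}$. This completes the induction. Finally,
$\varepsilon=1/3$ gives $\E\,\nu_h^j\le(Cj)^{3j/2}$, and we divide by $j!$. \qed

\definition A set of points is a \emph{family} of a digraph if they have a common
parent, or if they all have fewer than $d$ parents. The largest size of a family of
$D$ is $\chi^*(D)$. The families of a partial order $Q$ are those of the digraph
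$(\max Q_u)_u$. The largest size of a family of $Q$ whose points all have $s(u)<h$
is $\chi_h(Q)$.

\begin{lemma}\label{le.family}
We have $\E\,\chi^*(D)^2\le C|U|$, and $\E\,\lambda^{\chi_h(Q)}\le C$ for all
$h\ge1$ and $\lambda\ge1$.
\end{lemma}

\proof Let $J$ be a family of $D$ with $2j$ points. Let $a$ be a common parent in
the first case of the definition, and a symbol $*\notin U$ in the second. Let $\pi$
be a perfect matching of $J$, with an upper and a lower point designated in each
pair. Form $D^\pi$ by removing $a$ from the parents of each upper point and adding
its lower partner. No point gets more than $d$ parents. Since the lower points keep
their parents, a linear order is compatible with $D^\pi$ exactly when it is
compatible with $D$ and puts each lower point before its partner.

There are $2^j(2j-1)!!$ choices of $\pi$, and a linear order respects
$(2j-1)!!\ge j!$ of them. Thus $(2j-1)!!\,x(D)=\sum_\pi x(D^\pi)$, and
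\begin{equation}\label{match}
c(D)\,x(D)^2\le\frac{C^j}{j!}\sum_\pi c(D^\pi)\,x(D^\pi)^2 .
\end{equation}
Given $D^\pi$ and the set of $j$ upper points, there are at most $(d+1)(2d)^j$
possibilities for $(D,a,\pi)$. Indeed, for each upper point we choose its partner
among its parents and record whether that partner was a parent already. Then $a$
is $*$ or a parent of a given lower point.

Summing (\ref{match}) with $j=1$ gives $\E\binom{\chi^*}2\le C|U|$, and the first
assertion follows. Next suppose that all points of $J$ have the same value of
$s(u)$, smaller than $h$. Then they are mutually incomparable, and each upper point
has $s(u)<2h$ in $D^\pi$. By (\ref{match}) and Lemma \ref{le.low}, the probability
that $D$ has such a family is at most
\[
\frac{C^j}{j!}\,\E\binom{\nu_{2h}}j\le C^jj^{-j/2}.
\]
If $\chi_h(Q)\ge2hj$, then $Q$ has a family of this kind. Conditionally on $Q$ the
sets $D_u$ are independent, and $D_u=\max Q_u$ has probability at least $1/C$ when
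$s(u)<h$. So this family is also a family of $D$ with conditional probability at
least $C^{-2j}$. Hence $\Prob(\chi_h\ge2hj)\le C^jj^{-j/2}$, which proves the second
assertion. \qed

Fix an integer $m\ge1$. A point of a partial order $Q$ is \emph{special} if
$s(u)\le m$ and $k(u)<d$. The set of special points is $\Sp(Q)$. A function on
$L[U]$ acts on $\R^{L[U]}$ by multiplication.

\begin{lemma}\label{le.multiplier}
Let $n\ge|U|+m-1$. For $B\subset U$ put
$t'_B(\rho)=\prod_{u\in B}(m+|\rho_u|)/n$. Then
\[
\sum_QW_g(Q)\sum_{\emptyset\ne B\subset\Sp(Q)}(t'_Bx)(Q)^2
\le Cn^{-1/2}\ip x{G_gx}.
\]
\end{lemma}

\proof For $B\subset\Sp(Q)$ we have $W_g(Q)\le C^{|B|}\sum c(D)$, where the sum is
over the digraphs that generate $Q$ and have $D_u=\max Q_u$ for $u\in B$. Take such
a $D$. Introduce $m$ dummy points which precede everything. Then $m+|\rho_u|$
counts the points $p_u$, dummy or not, that precede $u$, and there are at most $n$
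candidates for $p_u$. Let $D^p$ be $D$ with $p_u$ added to $D_u$ for each $u\in B$
for which $p_u$ is not a dummy. No point gets more than $d$ parents. We have
$(t'_Bx)(D)=n^{-|B|}\sum_px(D^p)$, and therefore
\[
c(D)\,(t'_Bx)(D)^2\le(C/n)^{|B|}\sum_pc(D^p)\,x(D^p)^2 .
\]
Given $D^p$ and $B$, there are at most $C^{|B|}$ possibilities for $(D,p)$.

For an acyclic digraph, let $\xi$ be the number of points which have fewer than $d$
parents, or have a parent with $s<m$. If $u$ is a $Q$-minimal point of $B$, then the
points of $Q_u$ keep their parents in $D^p$, so $u$ is counted by $\xi(D^p)$. Given
$D^p$, there are thus at most $\xi\binom n{j-1}$ possible sets $B$ of size $j$. The
left side of the lemma, divided by $\ip x{G_gx}$, is at most
\[
\E\,\xi\cdot\sum_{j\ge1}\binom n{j-1}\Big(\frac Cn\Big)^j\le\frac Cn\,\E\,\xi .
\]
Finally $\xi\le(1+\nu_m)\chi^*$. Lemmas \ref{le.low} and \ref{le.family} and the
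Cauchy--Schwarz inequality give $\E\,\xi\le C\sqrt n$. \qed

\subsection{A Modified Gram Matrix}

Let $f$ be as in Theorem \ref{th.main}. Multiplying by a positive constant, we may
assume $c_d=1$. Choose $m=m(d,b)\ge d$ so that
\[
\Delta^kf(i)\ge1\qquad(0\le k\le d,\ i\ge m-d),
\]
and put $g=f(m+\cdot)$. Its Newton coefficients lie in $[1,b']$ for some
$b'=b'(d,b)$, so the preceding subsection applies. We write $\chi=\chi_{2m+1}$, and
note that $|\Sp(Q)|\le\chi(Q)$.

By (\ref{w}), $w_f(Q,u)\ge0$ unless $u$ is special. Choose
$\Lambda=\Lambda(d,b)\ge g(0)$ such that $|w_f(Q,u)|\le\Lambda$ at special points,
and define
\[
w^+(Q,u)=\begin{cases}\Lambda&\text{if $u$ is special,}\\
w_f(Q,u)&\text{otherwise,}\end{cases}\qquad W^+(Q)=\prod_uw^+(Q,u)\ge0 .
\]
If $W^+(Q)\ne0$, then all $k(u)\le d$. We consider only such orders below.

Let $|U|>m$. From now on $v$ is a word of $m$ distinct points of $U$, and
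$(x_v)_\rho=x_{v\rho}$. We say that $Q$ \emph{admits} $v$ if some linear extension
of $Q$ begins with $v$, and we then write $Q^v$ for the restriction of $Q$ to
$U\setminus v$. Thus
\begin{equation}\label{split}
x(Q)=\sum_{v\text{ admitted by }Q}x_v(Q^v).
\end{equation}

\begin{lemma}\label{le.bottom}
There is a constant $C_1\ge1$, depending only on $d$ and $b$, such that:
\begin{itemize}
\item[(a)] $Q$ admits at most $C_1^{\chi(Q)}$ words $v$, and for each of them
\[
\chi(Q)\le m+\chi(Q^v),\qquad|\Sp(Q^v)|\le(m+1)\chi(Q);
\]
\item[(b)] for every $v$ and every partial order $R$ on $U\setminus v$,
\[
\sum_{Q\text{ admitting }v,\ Q^v=R}W^+(Q)\le C_1^{1+|\Sp(R)|}\,W_g(R).
\]
\end{itemize}
\end{lemma}

\proof (a) The letters of $v$ have $s(u)<m$. A point with $s(u)\le i$ is minimal or
covers a point with $s<i$. So $1+\nu_{i+1}\le(1+\chi)(1+\nu_i)$ for $i<m$, and there
are at most $\nu_m^m\le(1+\chi)^{m^2}$ admitted words.

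Since the letters of $v$ form an ideal, a point $u\notin v$ covers in $Q^v$ exactly
those points outside $v$ that it covers in $Q$. A family of $Q$, with the letters of
$v$ removed, is therefore a family of $Q^v$: if its common parent lies in $v$, then
its points cover fewer than $d$ points in $Q^v$. This proves the first inequality.
A special point of $Q^v$ has $s(u)\le2m$ in $Q$, and in $Q$ it either has $k(u)<d$
or covers one of the $m$ letters of $v$. This proves the second.

(b) We build $Q$ step by step. Its restriction to $v$ has a bounded number of
possibilities, each of bounded weight. Then we add the points $u\notin v$ along a
linear extension of $R$. The set $Q_u$ can be any ideal $I$ of the order already
built such that $I\setminus v=R_u$. We bound the sum of $w^+(Q,u)$ over these
choices, independently of the earlier ones.

If $u$ is special in $R$, there are at most $2^m$ choices, each with
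$|I|\le2m$. So the sum is at most $C\le Cw_g(R,u)$. If $u$ is not special in $R$,
then it is not special in $Q$ for any choice. By (\ref{w}), the sum is then that of
$\Delta^{|S|}f(0)$ over all sets $S$ which generate such an ideal $I$. These are the
sets with $\max R_u\subset S\setminus v\subset R_u$, the part $S\cap v$ being
arbitrary. With $k=|\max R_u|$ the sum equals
$\Delta^kf(m+|R_u|-k)=w_g(R,u)$. Multiplying the bounds gives (b). \qed

\definition For $|U|\in\{n,n+1\}$ and $\sigma,\tau\in L[U]$, put
\[
\widetilde G(\tau,\sigma)=\sum_Q\prod_{u\in U}
\Big[\Big(1-\frac{|\tau_u|}n\Big)w^+(Q,u)+\frac{|\tau_u|}n\,w_f(Q,u)\Big],
\]
where $Q$ runs over the partial orders which both $\sigma$ and $\tau$ extend.

\medskip
This matrix need not be symmetric. It uses the positive weights for points near the
beginning of $\tau$, and the true weights for points near the end.

\begin{lemma}\label{le.positive}
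There is $n_0=n_0(d,b)$ such that $\ip x{\widetilde Gx}>0$ for all $n\ge n_0$,
$|U|\in\{n,n+1\}$ and nonzero $x\in\R^{L[U]}$.
\end{lemma}

\proof Assume $n>m$, and put
\[
\mathcal E=\sum_v\ip{x_v}{G_gx_v}=\sum_v\sum_RW_g(R)\,x_v(R)^2>0 .
\]
Let $t_B(\tau)=\prod_{u\in B}|\tau_u|/n$. Write each factor of $\widetilde G$ as
$w^+-(|\tau_u|/n)(w^+-w_f)$ and expand. The difference $w^+-w_f$ vanishes except at
special points, where it lies between $0$ and $2w^+$. Therefore
\begin{equation}\label{lower}
\ip x{\widetilde Gx}\ge\sum_QW^+(Q)\,x(Q)^2
-\sum_QW^+(Q)\sum_{\emptyset\ne B\subset\Sp(Q)}2^{|B|}\,|x(Q)|\,|(t_Bx)(Q)| .
\end{equation}
For the order $v\oplus R$, obtained by placing $R$ above the chain $v$, we have
$x(v\oplus R)=x_v(R)$ and $W^+(v\oplus R)\ge W_g(R)$. Indeed, the letters of $v$ and
the minimal points of $R$ are special and have weight $\Lambda\ge g(0)\ge1$, and the
other points have weight $w_g(R,u)$. So the first sum in (\ref{lower}) is at least
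$\mathcal E$.

Put $\lambda=C_1^{m+2}$. By the Cauchy--Schwarz inequality, the second sum in
(\ref{lower}) is at most $\sqrt{XY}$, where
\[
X=\sum_QW^+(Q)\,(5\lambda)^{\chi(Q)}x(Q)^2,\qquad
Y=\sum_QW^+(Q)\,\lambda^{-\chi(Q)}\sum_{\emptyset\ne B\subset\Sp(Q)}(t_Bx)(Q)^2 .
\]
From (\ref{split}) and Lemma \ref{le.bottom}, followed by Lemma \ref{le.family} for
each nonzero $x_v$, we obtain
\[
X\le C\sum_v\sum_R(5\lambda C_1^2)^{\chi(R)}\,W_g(R)\,x_v(R)^2\le C\mathcal E .
\]

To estimate $Y$, apply (\ref{split}) to $t_Bx$. By Lemma \ref{le.bottom}(a) and the
choice of $\lambda$,
\[
\lambda^{-\chi(Q)}(t_Bx)(Q)^2\le\sum_{v\text{ admitted by }Q}
C_1^{-|\Sp(Q^v)|}\,(t_Bx)_v(Q^v)^2 .
\]
On the words $v\rho$, each $u\in B\cap v$ contributes to $t_B$ a constant factor
between $0$ and $m/n$. The remaining factors form $t'_{B\setminus v}(\rho)$, and
$B\setminus v\subset\Sp(Q^v)$. There are at most $2^m$ choices of $B\cap v$. Using
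Lemma \ref{le.bottom}(b), and then Lemma \ref{le.multiplier} on $U\setminus v$, we
find
\[
Y\le C\sum_v\sum_RW_g(R)\Big[n^{-2}x_v(R)^2
+\sum_{\emptyset\ne B\subset\Sp(R)}(t'_Bx_v)(R)^2\Big]\le Cn^{-1/2}\mathcal E .
\]
Hence $\ip x{\widetilde Gx}\ge(1-Cn^{-1/4})\,\mathcal E$, which is positive for
large $n$. \qed

\noindent\textit{Proof of Theorem \ref{th.main}.} Necessity follows from Theorem
\ref{th.gram}. For sufficiency let $n\ge n_0$ and $|U|=n+1$. We claim that
\begin{equation}\label{toptilde}
\widetilde G(\tau u,\sigma)=f(|\sigma_u|)\,\widetilde G(\tau,\sigma-u).
\end{equation}
In each order $Q$ which occurs on the left, $u$ is maximal. So $Q$ is given by an
order $Q'$ on $U\setminus\{u\}$ which $\tau$ and $\sigma-u$ extend, together with an
ideal $Q_u\subset\sigma_u$ of $Q'$. The factors of the other points depend only on
$Q'$ and $\tau$. The point $u$ has $n$ predecessors in $\tau u$, so its factor is
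$w_f(Q,u)$. Every subset of $\sigma_u$ generates exactly one of the possible ideals.
By (\ref{w}), summing $w_f(Q,u)$ over these ideals gives
$\sum_{S\subset\sigma_u}c_{|S|}=f(|\sigma_u|)$. This proves (\ref{toptilde}).

It follows that $\widetilde G=\widetilde H\,(f(n)+\Theta_n)$, where $\widetilde H$
is block diagonal and its blocks are the matrices $\widetilde G$ on the sets
$U\setminus\{u\}$. If $x$ is a real eigenvector of $f(n)+\Theta_n$ with eigenvalue
$\alpha$, then
\[
\ip x{\widetilde Gx}=\alpha\,\ip x{\widetilde Hx}.
\]
Both inner products are positive by Lemma \ref{le.positive}, so $\alpha>0$.
Consequently, if $G_1,\dots,G_n\ge0$, then $f(n)>\Phi_n$, and $G_{n+1}\ge0$ by
(\ref{step}). By induction all Gram matrices are positive semidefinite, and Theorem
\ref{th.gram} shows that $f$ is realizable. \qed

\remark For $d\ge3$ the dependence of $n_0$ on $b$ cannot be removed. The Gram
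matrices of $1+n$ are positive definite. So
$1+n-\varepsilon\binom n2+\delta\binom nd$ passes any prescribed finite number of
tests if $\varepsilon,\delta>0$ are small. But it takes negative values if $\delta$
is small enough compared with $\varepsilon$.

The constants in the proof are computable, so realizability of a polynomial with
rational coefficients is decidable. We have not determined the least possible
$n_0(d,b)$.

\subsection{Initial Values of Realizable Polynomials}

The first $d$ values of a realizable function must satisfy $G_1,\dots,G_d\ge0$. We
now show that a polynomial of degree $d$ is subject to no further restriction on
these values.

\begin{theorem}\label{th.initial}
Let $p$ be a real polynomial of degree less than $d$, with $p(0)>0$, whose Gram
matrices $G_1,\dots,G_d$ are positive semidefinite. Then
$f_M(n)=p(n)+M\binom nd$ is realizable for all sufficiently large $M$.
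\end{theorem}

\proof The first $d$ Gram matrices of $f_M$ are those of $p$. For large $M$, Theorem
\ref{th.main} applies with $b=1$. By (\ref{step}), it therefore suffices to show
that $f_M(n)+\Theta_n$ has no eigenvalue in $(-\infty,0]$ for the finitely many $n$
with $d\le n<n_0(d,1)$.

After division by $M$, this matrix converges to the corresponding matrix for the
function $i\mapsto\binom id$. The limit does not move the first $d$ letters of a
word. It is a direct sum of copies of the matrix $g(n-d)+\Theta_{n-d}$ formed with
$g(i)=\binom{i+d}d$. The Newton coefficients of $g$ are $\binom dk$, so its Gram
matrices are positive definite. By (\ref{factor}), the limit is a product of two
positive definite matrices, and all its eigenvalues are positive. The assertion
follows from the continuity of eigenvalues. \qed

\begin{corollary}
Every realizable polynomial of degree $d$ is absolutely monotone if and only if
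$d\le2$.
\end{corollary}

\proof For $d\le2$ the leading coefficient is positive, and $c_1\ge0$ by
(\ref{mono}). For $d\ge3$, let $p$ be the polynomial of degree less than $d$ with
\[
p(0)=1,\quad p(1)=2,\quad p(2)=\tfrac52,\quad p(n)=p(0)+\dots+p(n-1)\quad(3\le n<d).
\]
By (\ref{phi2}), $\Phi_2=(1+\sqrt{13})/2<5/2$. The remaining inequalities
$p(n)\ge\Phi_n$, $n<d$, hold by the examples of Section \ref{sec.gram}. So $f_M$ is
realizable for large $M$, although $\Delta^2f_M(0)=-\frac12$. \qed

\end{document}
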